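\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\vm}{\mathfrak v_\eps}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\PGL}{(\mathrm{PGL})_\eps}

\begin{document}
\title{Renormalized motion of fronts for gradient systems\\ with degenerate multiple wells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain the motion law of fronts for one-dimensional reaction-diffusion \emph{systems} of gradient type with degenerate wells of equal depth. The wells are only required to be of finite order and convex in some chart, so that the order may depend on the well and on the direction. For a generic potential with such wells, and for arbitrary data of bounded energy, an algebraic rescaling of time leads to a system of ordinary differential equations with power-law forces. The description is global in time and allows for collisions, splittings and unstable fronts. The forces are determined by the tails of the fronts: across an isotropic well of order $2\theta$, two fronts attract exactly when their tails make an angle smaller than $\pi/(\theta+1)$. We also determine the large time behavior of finite energy solutions. For degenerate wells, a motion law was previously available only for scalar equations.
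\end{abstract}

\section{Introduction}

This paper takes up the study, begun by Bethuel, Orlandi and Smets \cite{BOS,BS1,BS2}, of the system
\[
\partial_t v_\eps-\partial_{xx}v_\eps=-\eps^{-2}\nabla V(v_\eps),\qquad v_\eps:\R\times\R^+\to\R^k, \leqno{\PGL}
\]
as $\eps\to0$. When the wells of $V$ are degenerate, the speed of the fronts is at most a power of $\eps$ \cite{BS1}. Their exact motion was found in \cite{BS2} for $k=1$, by means of the comparison principle and of the complete list of stationary fronts. Both tools are lost when $k\ge2$. Our purpose is to derive the motion law \emph{for every $k$}. The following assumptions are in force throughout.

\smallskip\noindent
$(\mathrm A_1)$ $V\in C^3(\R^k)$ is nonnegative, and the set of wells $\Sigma=\{V=0\}$ is finite, with at least two elements.

\smallskip\noindent
$(\mathrm A_2)$ Near each $\sigma\in\Sigma$, $V$ is smooth, is bounded below by a power of $|u-\sigma|$, and is convex in some smooth local chart. The Hessian of $V$ is singular at one well at least.

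\smallskip\noindent
$(\mathrm A_3)$ $\liminf_{|u|\to\infty}V(u)>0$.

\smallskip\noindent
Examples are the products $\prod_i|u-\sigma_i|^{2\theta_i}$, with positive integers $\theta_i$ not all equal to one. By the Morse lemma with parameters, $(\mathrm A_2)$ also allows every well of finite order whose Hessian has corank one, which is the most common degeneracy for a system. Let $2\theta$ be the least exponent such that $V\ge C^{-1}\dist(\cdot,\Sigma)^{2\theta}$ near $\Sigma$, and set
\[
\alpha=\frac1{\theta-1},\qquad \omega=\frac{\theta+1}{\theta-1}=2\alpha+1 .
\]
On the initial data $v_\eps^0$ we impose only
\[
\int_\R e_\eps(v_\eps^0)\le M_0,\qquad\text{where } e_\eps(u)=\frac\eps2|u'|^2+\frac{V(u)}\eps . \leqno{(\mathrm H_0)}
\]
The solutions are then global and uniformly bounded, and their energy is nonincreasing. As in \cite{BS2}, we accelerate time and consider
\[
\vm(x,s)=v_\eps(x,\eps^{-\omega}s).
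\]

\subsection{Main results: tails, forces and the motion law}

We first attach a homogeneous function to each well. By a theorem of Schulz \cite{Schulz} (see also \cite{ISS}), a smooth convex function of finite type is, after a rotation, a weighted homogeneous polynomial up to terms of higher weight. More precisely, we may fix a chart $w=\phi(u)$, with $\phi(\sigma)=0$ and $D\phi(\sigma)$ orthogonal, such that $\tilde V=V\circ\phi^{-1}$ is convex and
\begin{equation}\label{schulz}
t^{-1}\tilde V(t^{1/q_1}w_1,\dots,t^{1/q_k}w_k)=P(w)+O(t^\kappa)\quad\text{in }C^1_{\rm loc},\text{ as }t\to0^+ .
\end{equation}
Here $\kappa>0$, the $q_i$ are even integers, and $P$ is a convex polynomial which is positive off the origin. The largest of the $q_i$, over all wells, is $2\theta$. Write $w=(y,z)$, where $y$ collects the coordinates with $q_i=2\theta$. The $y$-space is denoted $E_\sigma$ and is identified, through $D\phi(\sigma)$, with a subspace of $\R^k$. It may be reduced to $\{0\}$. Set
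\[
W(y)=\min_zP(y,z),\qquad \mathcal C_\sigma=\{c\in E_\sigma:\ \nabla W(c)=\alpha(\alpha+1)c\}.
\]
The function $W$ is convex, semialgebraic, positive off the origin and positively homogeneous of degree $2\theta$. It is locally an infimum of functions with bounded Hessians, so that it is $C^{1,1}_{\rm loc}$. Notice that $c\in\mathcal C_\sigma$ if and only if $cx^{-\alpha}$ solves $U''=\nabla W(U)$. These vectors describe how solutions of
\begin{equation}\label{stat}
u''=\nabla V(u)
\end{equation}
reach the well.

\begin{proposition}\label{tails}
Let $\mu_0>0$ be small and $B_\sigma=B(\sigma,\mu_0)$. There exists $\mu_1>0$ such that, for $p\in B(\sigma,\mu_1)$, equation \eqref{stat} has a unique solution $\zeta_p:[0,\infty)\to B_\sigma$ with $\zeta_p(0)=p$. The limit
\[
c(p)=\lim_{x\to+\infty}x^\alpha(\zeta_p(x)-\sigma)
\]
exists and belongs to $\mathcal C_\sigma$. Call $p$ \emph{regular} if $|c|$ is constant near $p$. The regular points form a dense open subset of $B(\sigma,\mu_1)$, which contains every $p$ such that $c(p)$ has maximal length in $\mathcal C_\sigma$. If $p$ is regular, then
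\begin{equation}\label{joint}
x^\alpha(\zeta_q(x)-\sigma)\to c(p)\qquad\text{as }(q,x)\to(p,+\infty).
\end{equation}
\end{proposition}

A \emph{front} is a nonconstant solution $\zeta$ of \eqref{stat} on $\R$ with finite energy $m(\zeta)=\int e_1(\zeta)$. It joins two wells, possibly equal, and has \emph{tail vectors}
\[
c^\pm(\zeta)=\lim_{x\to\pm\infty}|x|^\alpha\big(\zeta(x)-\zeta(\pm\infty)\big).
\]
Fronts are always counted up to translation. We will use the following condition.

\smallskip\noindent
$(\mathrm B)$ For every front $\zeta$, the point $\zeta(x)$ is regular when $|x|$ is large, and the fronts sufficiently close to $\zeta$ in $L^\infty(\R)$ are translates of $\zeta$.

\smallskip\noindent
This condition involves neither minimality nor stability. By separability, it implies that there are at most countably many fronts.

For $c,c'\in\mathcal C_\sigma$, the singular boundary value problem
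\begin{equation}\label{bridge}
\left\{\begin{aligned}
&U''=\nabla W(U)\quad\text{on }(0,1),\\
&\lim_{x\to0}\big(U(x)-cx^{-\alpha}\big)=0,\qquad \lim_{x\to1}\big(U(x)-c'(1-x)^{-\alpha}\big)=0
\end{aligned}\right.
\end{equation}
has a unique solution (Appendix A). We denote by $\Gamma(c,c')$ the constant $\frac12|U'|^2-W(U)$.

A \emph{chain} is a finite, possibly empty, sequence of fronts $\zeta_1,\dots,\zeta_\ell$ with $\zeta_j(+\infty)=\zeta_{j+1}(-\infty)$. Set $m_j=m(\zeta_j)$ and $\Gamma_j=\Gamma(c^+(\zeta_j),c^-(\zeta_{j+1}))$. The pair $(\zeta_j,\zeta_{j+1})$ is called \emph{repulsive}, \emph{attractive} or \emph{neutral} according as $\Gamma_j$ is positive, negative or zero. To the chain we associate the system
\begin{equation}\label{S}\tag{$\mathcal S$}
m_j\frac{da_j}{ds}=F_{j-1}-F_j,\qquad F_j=\frac{\Gamma_j}{(a_{j+1}-a_j)^{\omega+1}}\ \text{ if }a_j<a_{j+1},\qquad F_0=F_\ell=0 .
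\end{equation}

\begin{definition}
A solution of \eqref{S} on an open interval $J$ is a family of locally Lipschitz functions $a_1\le\dots\le a_\ell$ such that $a_j<a_{j+1}$ on all of $J$ whenever $\Gamma_j\ne0$, and such that \eqref{S} holds almost everywhere for some functions $F_j$.
\end{definition}

In the absence of neutral pairs, this is a classical solution of a closed system. A neutral pair may be in contact. The contact force $F_j$ is then determined almost everywhere by $\dot a_j=\dot a_{j+1}$, so that fronts in contact move like a single front carrying the sum of their energies. Our main result is

\begin{theorem}\label{main}
Assume $(\mathrm B)$ and $(\mathrm H_0)$. For every sequence $\eps\to0$ there exist a subsequence and a closed, at most countable set $\mathcal T\subset[0,\infty)$, containing $0$, with the following properties.

\smallskip
i) To each component $J$ of $[0,\infty)\setminus\mathcal T$ correspond a well $\sigma$, a chain $\zeta_1,\dots,\zeta_\ell$ starting from $\sigma$, and a solution $(a_j)$ of \eqref{S} on $J$, such that
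\[
e_\eps(\vm(s))\,dx\rightharpoonup\sum_jm_j\delta_{a_j(s)}\qquad\text{for every }s\in J .
\]
Moreover there are points $a_j^\eps(s)$ such that, locally uniformly on $\R\times J$, we have $a^\eps_j\to a_j$, $(a^\eps_{j+1}-a^\eps_j)/\eps\to+\infty$ and
\begin{equation}\label{superp}
\vm(x,s)-\sigma-\sum_j\Big[\zeta_j\Big(\frac{x-a_j^\eps(s)}\eps\Big)-\zeta_j(-\infty)\Big]\longrightarrow0 .
\end{equation}

ii) For $s\notin\mathcal T$, let $\mathfrak D(s)=\{a_j(s)\}_j$ and let $v^\star(s)$ be the step function to which $\vm(s)$ converges. If $s<s'$ are not in $\mathcal T$, then
\[
\mathfrak D(s')\subset\mathfrak D(s)+[-r,r],\qquad r=C(V,M_0)\,(s'-s)^{\frac1{\omega+2}},
\]
and $v^\star(s')=v^\star(s)$ outside $\mathfrak D(s)+[-r,r]$. As $s\to0$, $v^\star(s)$ tends in $L^1_{\rm loc}$ to $\lim v_\eps^0$, and $\mathfrak D(s)$ accumulates only at atoms of the measure $\mathfrak e_0=\lim e_\eps(v^0_\eps)\,dx$.

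iii) The energy $\sum m_j$ decreases strictly from one component to any later one. If there are finitely many fronts of energy at most $M_0$, then $\mathcal T$ is finite. This is the case if $V$ has no neutral pair.
\end{theorem}

Condition $(\mathrm B)$ is generic, even if the potential is frozen near the wells.

\begin{theorem}\label{generic}
Let $V_0$ satisfy $(\mathrm A_1)$--$(\mathrm A_3)$. Let $\Omega$ be a bounded open set with $\overline\Omega\cap\Sigma=\emptyset$ which meets every front of $V_0$, for instance a union of small annuli around the wells. Let $n\ge3$ and let $\mathcal X$ be the closure of $C_c^\infty(\Omega)$ in $C^n(\R^k)$. Then $e^\varphi V_0$ satisfies $(\mathrm B)$ for all $\varphi$ in a residual subset of $\mathcal X$.
\end{theorem}

In the usual cases, the sign of the force can be read off the tails.

\begin{proposition}\label{examples}
a) Let $\sigma$ have corank one and order $2\theta$. Then $p$ is regular if and only if $c(p)\neq0$. Two nonzero tail vectors are equal or opposite, and $\Gamma(c,c)<0<\Gamma(c,-c)$.

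b) Let $V(u)=\lambda|u-\sigma|^{2\theta}+O(|u-\sigma|^{2\theta+1})$ near $\sigma$. Then every $p\ne\sigma$ is regular, with $c(p)\neq0$. If two nonzero tail vectors make an angle $\beta\in[0,\pi]$, then
\[
\operatorname{sign}\Gamma=\operatorname{sign}\Big(\beta-\frac\pi{\theta+1}\Big).
\]

c) If $k=1$, or if $k=2$ and $V=\prod_i|u-\sigma_i|^{2\theta_i}$, then there are finitely many fronts and $(\mathrm B)$ holds.
\end{proposition}

Thus, for a generic potential whose wells have corank one and the same order, the fronts follow classical solutions of \eqref{S} except at finitely many times. Our last result concerns a single solution, with $\eps=1$.

\begin{theorem}\label{large}
Assume $(\mathrm B)$, and let $v$ be any finite energy solution of $(\mathrm{PGL})_1$. There exist a well $\sigma$, a chain starting from $\sigma$ with no attractive pair, and points $x_j(t)=O(t^{1/(\omega+2)})$ with $x_{j+1}-x_j\to+\infty$, such that
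\[
\sup_{x\in\R}\Big|v(x,t)-\sigma-\sum_j\big[\zeta_j(x-x_j(t))-\zeta_j(-\infty)\big]\Big|\to0\qquad\text{as }t\to+\infty .
\]
If the chain has no neutral pair, then $t^{-1/(\omega+2)}x_j(t)\to a^*_j$, where $a^*$ is the unique minimizer on $\{a_1<\dots<a_\ell\}$ of
\[
\frac1\omega\sum_j\frac{\Gamma_j}{(a_{j+1}-a_j)^{\omega}}+\frac1{2(\omega+2)}\sum_jm_ja_j^2 .
\]
\end{theorem}

\noindent{\bf Comments and earlier work.}
For scalar equations with two nondegenerate wells, the exponentially slow motion law is due to Carr and Pego \cite{CP} and to Fusco and Hale \cite{FH}. Chen \cite{Chen} treated general data and collisions, and Bronsard and Kohn \cite{BK} introduced the energy approach. For systems with nondegenerate wells, \cite{BOS} bounds the speed of the fronts and Risler \cite{Risler} describes the relaxation to chains. In the same setting, Fusco \cite{Fusco} derives the motion law for data close to a chain of minimizing, nondegenerate fronts, up to the first collision. The sign of the force is then given by the scalar product of the tails. This corresponds to the value $\theta=1$ in Proposition \ref{examples}~b). For $\theta>1$ tails do not superpose, and orthogonal tails repel.

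The closest work is that of Bethuel and Smets \cite{BS2}. The time scale, the form of \eqref{S} and the role of blow-up solutions were found there for $k=1$ and wells of equal order. The same scalar forces appear in the physics of long-range kinks \cite{Manton}. From \cite{BOS,BS2} we also borrow the localized energy identity with piecewise affine weights, and the use of energy quantization to control dissipation. The differences are the following.
\begin{itemize}
\item The direction of a tail is an unknown. It has to be carried from the scale $\eps$ to the scale $1$, which is the purpose of \eqref{joint}.
\item Sub- and supersolutions are replaced by convexity and Hardy's inequality.
\item There may be infinitely many fronts, and unstable ones. Energy may therefore be lost without any collision.
\item The order may vary from well to well, a case left aside in \cite{BS2} even for $k=1$. A pair meeting at a well of lower order is neutral.
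\end{itemize}

Theorem \ref{main} does not assert that the limit is determined by $\lim v_\eps^0$. It predicts neither the time at which an unstable front breaks, nor the outcome of a collision, nor the time at which a neutral pair separates. Continuous families of fronts, and wells which are convex in no chart, are not covered.

\subsection{Localized energy and a bound on the speed}

From now on we scale $\eps$ to $1$ and write
\[
e(u)=\tfrac12|u'|^2+V(u),\qquad \xi(u)=\tfrac12|u'|^2-V(u),\qquad \D(u)=\{x:\dist(u(x),\Sigma)\ge\mu_0\}
\]
for the energy density, the \emph{discrepancy} and the \emph{front set}. Solutions of $(\mathrm{PGL})_1$ satisfy $\partial_te=\partial_{xx}\xi-|v_t|^2$. Hence, for $\chi\in C^2_c(\R)$,
\begin{equation}\label{local}
\frac d{dt}\int\chi\,e(v)=\int\chi''\xi(v)-\int\chi|v_t|^2 .
\end{equation}
Our first ingredient is a local form of the speed bound of \cite{BS1}, valid for all wells satisfying $(\mathrm A_2)$. It does not require $(\mathrm B)$.

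\begin{proposition}\label{clearing}
There exist $\eta_1,\rho_0,r_0>0$, depending only on $V$ and $M_0$, with the following property. If a solution $v$ has energy at most $M_0$, if $r\ge r_0$ and if $\int_{x_0-r}^{x_0+r}e(v(t_0))\le\eta_1$, then $x_0\notin\D(v(t))$ for $0\le t-t_0\le\rho_0r^{\omega+2}$.
\end{proposition}

\subsection{The discrepancy between two fronts}

By \eqref{local}, the force exerted across a gap is the value of $\xi$ in that gap. To compute it, we freeze time and regard $u=v(\cdot,t)$ as a solution of
\begin{equation}\label{pert}
u''=\nabla V(u)+f,\qquad f\in L^2 .
\end{equation}

\begin{proposition}\label{force}
Let $p,p'\in B(\sigma,\mu_1)$ be regular, let $\Gamma=\Gamma(c(p),c(p'))$ and $0<\delta<\frac14$. There exist $\eta>0$ and $C_\delta>0$ such that, if $u:[0,d]\to B_\sigma$ solves \eqref{pert} with $d\ge\eta^{-1}$ and $|u(0)-p|+|u(d)-p'|\le\eta$, then
\begin{equation}\label{forceest}
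\int_{\delta d}^{(1-\delta)d}\Big|\xi(u)-\frac\Gamma{d^{\omega+1}}\Big|\le\delta d^{-\omega}+C_\delta d^2\int_0^d|f|^2 .
\end{equation}
\end{proposition}

Section \ref{sec:stat} deals with \eqref{stat} and \eqref{pert} near a well, and contains the proof of Proposition \ref{tails}. Propositions \ref{force} and \ref{clearing} are proved in Sections \ref{sec:force} and \ref{sec:clear}. In Section \ref{sec:motion} we pass to the limit in $\PGL$, and in Section \ref{sec:proofs} we prove the theorems. Problem \eqref{bridge} and system \eqref{S} are studied in two appendices.

\section{Stationary solutions near a well}\label{sec:stat}

\subsection{The perturbed equation}

It follows from \eqref{schulz} that, near the origin,
\begin{equation}\label{coerc}
\tilde V(w)\ge C^{-1}\sum_i|w_i|^{q_i}.
\end{equation}
The vector field $X(u)=D\phi(u)^{-1}\phi(u)$ satisfies $DX(\sigma)=I$, and $X\cdot\nabla V=w\cdot\nabla\tilde V\ge\tilde V$ by convexity. We take $\mu_0$ so small that the balls $\overline B_\sigma$ are disjoint and that, on each of them,
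\[
DX\ge\tfrac12I,\qquad |X|\le2|u-\sigma|,\qquad X\cdot\nabla V\ge V\ge C^{-1}|u-\sigma|^{2\theta}.
\]

\begin{lemma}\label{KO}
Let $u:[x_0-r,x_0+r]\to\overline B_\sigma$ solve \eqref{pert}, and let $\chi=(1-|x-x_0|/r)_+$. For every $\delta>0$,
\[
\int\chi^{\omega+1}e(u)\le C_\delta r^{-\omega}+\delta r^2\int\chi^{\omega+3}|f|^2 .
\]
\end{lemma}

\begin{proof}
Multiply \eqref{pert} by $\chi^{\omega+1}X(u)$ and integrate by parts. Young's inequality gives
\[
\frac12\int\chi^{\omega+1}e(u)\le\frac\delta4r^2\int\chi^{\omega+3}|f|^2+C_\delta\int r^{-2}\chi^{\omega-1}|u-\sigma|^2 .
\]
Since $\theta(\omega-1)=\omega+1=\frac{2\theta}{\theta-1}$, the last integrand is at most $\eta\chi^{\omega+1}V(u)+C_\eta r^{-\omega-1}$ for any $\eta>0$. It suffices to take $\eta$ small.
\end{proof}

By a covering argument, a solution $u:[0,d]\to\overline B_\sigma$ therefore satisfies
\begin{equation}\label{middle}
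\int_{\delta d}^{(1-\delta)d}e(u)\le C_\delta\Big(d^{-\omega}+d^2\int_0^d|f|^2\Big).
\end{equation}
In particular no front remains in $\overline B_\sigma$. We normalize the fronts so that $\dist(\zeta(0),\Sigma)>\mu_0$.

We also fix $\eta_0>0$ such that \emph{an interval of length at least $1$ carrying energy at most $\eta_0$ does not meet $\D(u)$}. This is possible because small energy forces small oscillation on unit intervals, while $V$ is bounded below away from $\Sigma$. If $u$ has energy at most $M_0$, then $\D(u)$ is covered by at most $M_0/\eta_0$ unit intervals. Let $\mathcal M$ be the set of numbers in $[0,M_0]$ which are finite, possibly empty, sums of energies of fronts.

\begin{lemma}\label{quant}
Consider solutions of \eqref{pert} on $\R$ with energy at most $M_0$.

i) For $1\le K\le L$ we have
\begin{equation}\label{neck}
\int_{\{|x|\le L,\ \dist(x,\D(u))\ge K\}}e(u)\le C\big(K^{-\omega}+L^2\|f\|_{L^2}^2\big).
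\end{equation}

ii) Assume that $L_n\to\infty$, that $L_n\|f_n\|_{L^2}\to0$ and that $\D(u_n)\cap[-2L_n,2L_n]\subset[-\frac14L_n,\frac14L_n]$. Along a subsequence, there are a chain and points $x_j^n$ with $x^n_{j+1}-x^n_j\to+\infty$ such that $u_n(x^n_j+\cdot)\to\zeta_j$ in $C^1_{\rm loc}$, and $\D(u_n)\cap[-2L_n,2L_n]$ stays at bounded distance from these points. The energies of $u_n$ on $[-\frac12L_n,\frac12L_n]$ and on $[-L_n,L_n]$ both tend to $\sum m_j$.

iii) The set $\mathcal M$ is closed.
\end{lemma}

\begin{proof}
For $r=2^iK\le L$, the set where $r\le\dist(x,\D(u))\le2r$ is covered by a bounded number of intervals of length $r$ centered in that set. The same is true, with $r=L$, of the part of $[-L,L]$ at distance at least $L$ from $\D(u)$. Applying Lemma \ref{KO} and summing, we obtain \eqref{neck}.

For ii), group the unit intervals covering the front set into clusters of bounded diameter whose mutual distances diverge. The translates of $u_n$ are bounded in $H^2_{\rm loc}$, so that each cluster yields a front. Between two consecutive clusters $u_n$ stays in one ball $B_\sigma$, hence these fronts form a chain. By \eqref{neck}, no energy remains outside the clusters.

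For iii), apply ii) to a sequence of fronts, with $f_n=0$ and $L_n$ large enough. Any limit of their energies is then in $\mathcal M$. Since each front has energy at least $\eta_0$, the sums defining $\mathcal M$ have a bounded number of terms, and the conclusion follows.
\end{proof}

\subsection{Comparison with a tail}

A \emph{tail} is a solution $\zeta:[0,\infty)\to B_\sigma$ of \eqref{stat}. Summing \eqref{middle} over dyadic intervals, we find
\begin{equation}\label{decay}
\int_x^\infty e(\zeta)\le Cx^{-\omega}.
\end{equation}
Hence $\zeta(+\infty)=\sigma$ and $|\zeta'|^2=2V(\zeta)\le C\mu_0^2$. These constants do not deteriorate when $\mu_0$ decreases. Since $\omega>1$, it follows that
\begin{equation}\label{small}
x\int_x^\infty|\zeta'|^2\le\eta(\mu_0)\quad\text{for all }x>0,\qquad\text{where }\eta(\mu_0)\to0\text{ as }\mu_0\to0 .
\end{equation}
In the chart $w=\phi(u)$, equation \eqref{pert} reads
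\begin{equation}\label{chart}
(g(w)w')'=\nabla\tilde V(w)+\mathcal Q(w)[w',w']+\tilde f,\qquad|\tilde f|\le2|f|,
\end{equation}
where $g$ is a smooth metric with $g(0)=I$ and $\mathcal Q(w)$ is a smooth family of bilinear maps. A \emph{Jacobi field} along $\zeta$ is a solution of $\psi''=\nabla^2V(\zeta)\psi$. The next lemma fixes the value of $\mu_0$.

\begin{lemma}\label{cacc}
Let $\zeta$ be a tail, let $u:[0,d]\to B_\sigma$ solve \eqref{pert}, and set $h=\phi(u)-\phi(\zeta)$. Let $\chi$ be Lipschitz, with $\chi(d)=0$ and $\chi(0)h(0)=0$. If $\mu_0$ is small enough, then
\[
\int_0^d\chi^2|h'|^2\le C\int_0^d\chi'^2|h|^2+C\int_0^dx^2\chi^2|f|^2 .
\]
The same holds, with $f=0$, for $h=D\phi(\zeta)\psi$ when $\psi$ is a Jacobi field.
\end{lemma}

\begin{proof}
Subtract the equations \eqref{chart} for $u$ and $\zeta$, and multiply by $\chi^2h$. The potential term has the right sign, by convexity. With $w=\phi(u)$, the difference of the terms $g(w)w'$ is $g(w)h'+O(|h||\zeta'|)$. The difference of the quadratic terms is $O(|h'|^2+|h'||\zeta'|+|h||\zeta'|^2)$. Since $|h|\le C\mu_0$, Young's inequality leads to
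\[
\int\chi^2|h'|^2\le C\int\big(\chi'^2|h|^2+|\zeta'|^2|\chi h|^2+\chi^2|f||h|\big).
\]
An integration by parts, \eqref{small} and Hardy's inequality give
\[
\int|\zeta'|^2|\chi h|^2\le2\eta(\mu_0)\int\frac{|\chi h|}x|(\chi h)'|\le4\eta(\mu_0)\int|(\chi h)'|^2 .
\]
Similarly $\int\chi^2|f||h|\le2\|x\chi f\|_{L^2}\|(\chi h)'\|_{L^2}$. The terms containing $h'$ may now be absorbed. The assertion on Jacobi fields follows by differentiating a family of exact solutions with respect to its Cauchy data.
\end{proof}

\begin{lemma}\label{field}
For $p\in B(\sigma,\mu_1)$, with $\mu_1$ small, there is a unique tail $\zeta_p$ starting from $p$. The vector field $b(p)=\zeta_p'(0)$ is of class $C^1$.
\end{lemma}

\begin{proof}
Minimize $\int_0^\infty e(u)$ under the constraint $u(0)=p$. The infimum is $O(|p-\sigma|^2)$, so that a minimizer stays in $B(\sigma,\mu_0/2)$ if $\mu_1$ is small. For uniqueness, use Lemma \ref{cacc} with $\chi_d=\min(1,2-2x/d)$ and let $d\to\infty$. By uniqueness and compactness, $p\mapsto\zeta_p$ is continuous into $C^2_{\rm loc}$.

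Let $\mathcal J_p$ be the space of Jacobi fields along $\zeta_p$ for which $h=D\phi(\zeta_p)\psi$ satisfies $h'\in L^2$. For such a field $|h|=o(\sqrt x)$. The same choice $\chi_d$ then shows that $\psi\mapsto\psi(0)$ is injective on $\mathcal J_p$.

Let now $p_n\ne p_n'$ tend to $p$, and set $h_n=\phi(\zeta_{p_n})-\phi(\zeta_{p_n'})$. The choice $\min(x,\chi_d)$ gives $\int_1^\infty|h_n'|^2\le C\int_0^1|h_n|^2$. Consequently, along a subsequence,
\[
\frac{\zeta_{p_n}-\zeta_{p'_n}}{|p_n-p_n'|+|b(p_n)-b(p_n')|}
\]
converges in $C^1_{\rm loc}$ to a nonzero element $\psi$ of $\mathcal J_p$, and $\psi(0)\ne0$. The direction of $p_n-p_n'$ being arbitrary, $\psi\mapsto\psi(0)$ is onto. Thus $\psi'(0)=A_p\psi(0)$ on $\mathcal J_p$ for some matrix $A_p$, and
\[
b(p_n)-b(p_n')=A_p(p_n-p_n')+o(|p_n-p_n'|).
\]
Hence $b$ is strictly differentiable at every point, that is, of class $C^1$.
\end{proof}

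\subsection{Proof of Proposition \ref{tails}}

Set $w=(y,z)=\phi(\zeta_p)$. All constants below are independent of $p$, and the exponent $\kappa>0$ may decrease from line to line.

\smallskip\noindent{\it Step 1. Pointwise bounds.}
Lemma \ref{cacc}, applied to the Jacobi field $\zeta_p'$, and \eqref{decay} give $\int_x^{2x}|w''|^2\le Cx^{-\omega-2}$. Combining this with \eqref{decay} and \eqref{coerc}, we obtain
\begin{equation}\label{pointwise}
|w'|^2+\tilde V(w)\le Cx^{-\omega-1},\qquad|w_i|\le Cx^{-(\omega+1)/q_i}.
\end{equation}
The exponent $(\omega+1)/q_i$ equals $\alpha$ for the coordinates $y$, and is larger for the coordinates $z$. Thus $x^\alpha z\to0$ uniformly, and we may assume that $E_\sigma\neq\{0\}$. For $\tau=\log x\ge0$, let $(Y,Z)(\tau)$ have the coordinates $x^{(\omega+1)/q_i}w_i(x)$, and let $\varrho=1+x^{\alpha+2}|w''|$. Then $Y$, $\dot Y$, $Z$ and $\int_\tau^{\tau+1}\varrho^2$ are bounded.

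\smallskip\noindent{\it Step 2. The equation for $Y$.}
By \eqref{chart}, \eqref{pointwise} and \eqref{schulz},
\[
x^{\alpha+2}w_i''=x^{(\omega+1)/q_i-\alpha}\big(\partial_iP(Y,Z)+O(x^{-\kappa})\big)+O(\varrho x^{-\alpha}).
\]
The $z$-components yield $|\nabla_zP(Y,Z)|\le C\varrho x^{-\kappa}$. Since $P(\cdot,Z)-W$ is nonnegative and $C^{1,1}_{\rm loc}$, and since $P$ is convex in $z$,
\[
|\nabla_yP(Y,Z)-\nabla W(Y)|^2\le C\big(P(Y,Z)-W(Y)\big)\le C|\nabla_zP(Y,Z)| .
\]
The $y$-components therefore give
\begin{equation}\label{EF}
\ddot Y-\omega\dot Y=\nabla G(Y)+O(\varrho e^{-\kappa\tau}),\qquad G(Y)=W(Y)-\tfrac12\alpha(\alpha+1)|Y|^2 .
\end{equation}
The critical set of $G$ is $\mathcal C_\sigma$. On it, $G(c)=-\frac\alpha2|c|^2$ by Euler's identity.

\smallskip\noindent{\it Step 3. Convergence.}
Being semialgebraic and $C^1$, $G$ has finitely many critical values. It also satisfies the \L ojasiewicz inequality \cite{Kurdyka}: given a ball, there is $\gamma\in(0,\frac12]$ such that, for each critical value $G_0$,
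\[
|G-G_0|^{1-\gamma}\le C|\nabla G|
\]
at the points of the ball where $|G-G_0|$ is small enough. Following Haraux and Jendoubi \cite{HJ}, we introduce
\[
H_p(\tau)=G(Y)-\tfrac12|\dot Y|^2-\beta\,\nabla G(Y)\cdot\dot Y+C_1\int_\tau^\infty\varrho^2e^{-2\kappa\tau'}d\tau'
\]
and $N^2=|\dot Y|^2+|\nabla G(Y)|^2+e^{-2\kappa\tau}$. For $\beta>0$ small and $C_1$ large, \eqref{EF} gives
\[
\dot H_p\le-C^{-1}N^2,\qquad|H_p-G(Y)|\le CN^2 .
\]
Hence $H_p$ decreases to a limit $G_\infty(p)$. This limit is a critical value of $G$, because $N\to0$ along a sequence. Once $H_p-G_\infty(p)$ is below a fixed threshold, we have $(H_p-G_\infty(p))^{1-\gamma}\le CN$. Indeed, this follows from the \L ojasiewicz inequality when $N$ is small, and is obvious otherwise. Integrating the derivative of $(H_p-G_\infty(p))^\gamma$, we find that, for such $\tau$,
\begin{equation}\label{length}
\int_\tau^\infty|\dot Y|\le C\big(H_p(\tau)-G_\infty(p)\big)^\gamma .
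\end{equation}
Therefore $Y$ converges to some $c(p)\in\mathcal C_\sigma$, and $G_\infty(p)=-\frac\alpha2|c(p)|^2$.

\smallskip\noindent{\it Step 4. Regular points.}
For fixed $\tau$, $H_p(\tau)$ is continuous in $p$. Thus $G_\infty=\inf_\tau H_p(\tau)$ is upper semicontinuous, and it takes finitely many values. In any nonempty open set, the points where it is smallest form a nonempty open subset, on which it is constant. This proves that the regular points are dense, and that they include those for which $c(p)$ has maximal length. Finally, let $p$ be regular. For $\tau$ large and $q$ close to $p$, the quantity $H_q(\tau)-G_\infty(q)=H_q(\tau)-G_\infty(p)$ is as small as we wish. Then \eqref{joint} follows from \eqref{length} and the continuity of $q\mapsto\zeta_q(e^\tau)$. \qed

\section{Asymptotics between two fronts}\label{sec:force}

This section is devoted to the proof of Proposition \ref{force}. Assume by contradiction that \eqref{forceest} fails for $(u_n,f_n,d_n)$, with $\eta=1/n$ and $C_\delta=n$. Comparing with \eqref{middle}, we see that
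\begin{equation}\label{fsmall}
d_n^{\omega+2}\|f_n\|_{L^2(0,d_n)}^2\to0 .
\end{equation}

\noindent{\it Step 1. Compactness.}
For $x\in(0,1)$ set
\[
U_n(x)=d_n^\alpha\phi(u_n(d_nx)),\qquad V_n(A)=d_n^{\omega+1}\tilde V(d_n^{-\alpha}A),\qquad g_n=g(d_n^{-\alpha}U_n).
\]
By \eqref{middle}, $|U_n'|^2+V_n(U_n)$ is bounded in $L^1_{\rm loc}(0,1)$. In view of \eqref{coerc}, a subsequence of $U_n$ converges locally uniformly, and weakly in $H^1_{\rm loc}$, to a map $U$ with values in $E_\sigma$. Moreover $g_n\to I$ locally uniformly, and by \eqref{chart} and \eqref{fsmall}
\begin{equation}\label{eqn}
(g_nU_n')'-\nabla V_n(U_n)\to0\quad\text{in }L^1_{\rm loc}(0,1).
\end{equation}

\noindent{\it Step 2. The limit equation.}
We use two consequences of \eqref{schulz}. First, if $A_n\to Y\in E_\sigma$, then $\liminf V_n(A_n)\ge W(Y)$. Indeed, if $V_n(A_n)$ is bounded, then the point with coordinates $d_n^{(\omega+1)/q_i-\alpha}A_{n,i}$ is bounded by \eqref{coerc}, and $V_n(A_n)$ differs by $o(1)$ from the value of $P$ at that point.

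Second, let $I\subset(0,1)$ be a compact interval and $Y\in H^1(I,E_\sigma)$. Then there are $A_n\to Y$ in $H^1(I)$ such that $V_n(A_n)\to W(Y)$ uniformly. To see this, use a partition of unity and the convexity of $P$ to find a smooth $Z$ such that $P(Y,Z)-W(Y)$ is uniformly small. Take the map with $y$-part $Y$ and $z$-coordinates $d_n^{\alpha-(\omega+1)/q_i}Z_i$, and conclude by a diagonal argument.

Let $\chi\ge0$ be smooth and supported in $I$. We multiply \eqref{eqn} by $\chi(A_n-U_n)$. Since $V_n$ is convex,
\[
\int\chi V_n(U_n)\le\int\chi V_n(A_n)+\int g_nU_n'\cdot\big(\chi(A_n-U_n)\big)'+o(1),
\]
and hence
\[
\limsup\int\chi\big(|U_n'|^2+V_n(U_n)\big)\le\int\big(\chi W(Y)+\chi\,U'\cdot Y'+\chi'\,U'\cdot(Y-U)\big).
\]
Choose first $Y=U$. Both terms on the left are lower semicontinuous, so that each of them converges. It follows that $U_n'\to U'$ in $L^2_{\rm loc}$ and $V_n(U_n)\to W(U)$ in $L^1_{\rm loc}$. Choose next $Y=U+t\varphi$, with $\chi=1$ on the support of $\varphi$, and let $t\to0^\pm$. This gives $U''=\nabla W(U)$.

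\smallskip\noindent{\it Step 3. The boundary conditions.}
We compare $u_n$ with the tail starting from $p_n=u_n(0)$. Let $h_n=\phi(u_n)-\phi(\zeta_{p_n})$. By Step 1 and \eqref{pointwise}, $|h_n|\le Cd_n^{-\alpha}$ on $[\frac14d_n,\frac12d_n]$. Lemma \ref{cacc}, with a cutoff decreasing from $1$ to $0$ on that interval, gives
\[
\int_0^{d_n/4}|h_n'|^2\le Cd_n^{-\omega}.
\]
Since $h_n(0)=0$, we obtain $d_n^\alpha|h_n(d_nx)|\le C\sqrt x$ for $x\le\frac14$. Now $p_n\to p$ and $p$ is regular. By \eqref{joint},
\[
|U(x)-c(p)x^{-\alpha}|\le C\sqrt x .
\]
The other end is treated in the same way. Thus $U$ solves \eqref{bridge} with $c=c(p)$ and $c'=c(p')$. By Step 2,
\[
d_n^{\omega+1}\xi(u_n)(d_n\,\cdot)=\tfrac12g_nU_n'\cdot U_n'-V_n(U_n)\to\Gamma\quad\text{in }L^1_{\rm loc}(0,1).
\]
Hence \eqref{forceest} holds for large $n$, which is a contradiction. \qed

\section{Clearing-out}\label{sec:clear}

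We prove here Proposition \ref{clearing}. Lemma \ref{KO} controls the flux in \eqref{local} only if the support of $\chi''$ is free of fronts. We let the solution select such a weight, by a quadratic penalization of the kind used for viscosity solutions.

Take $x_0=0$, $t_0=0$ and $r\ge1$. Let $\Psi$ vanish on $(-\infty,-1]$ and satisfy $\Psi''(x)=(1-|x|)_+^{\omega+1}$. Then
\begin{equation}\label{Psi}
0\le\Psi'\le1,\qquad\Psi(x)\ge C^{-1}(1-|x|)_+^{\omega+3}.
\end{equation}
Let $\langle x\rangle$ be a smooth, even, convex function equal to $|x|$ for $|x|\ge1$. For a small $\eta>0$, set
\[
\chi_\lambda(x)=\Psi\Big(\lambda+4-\Big\langle\frac xr\Big\rangle\Big),\qquad
\mathcal I(\lambda,t)=\int\chi_\lambda e(v(t)),\qquad
\Phi(t)=\max_{\lambda\in\R}\big(\mathcal I(\lambda,t)-\eta\lambda^2\big).
\]
Since $0\le\partial_\lambda\mathcal I\le M_0$, the maximizers lie in $[0,M_0/(2\eta)]$. With $\Lambda=5+M_0/(2\eta)$, we therefore have
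\begin{equation}\label{sandwich}
\Psi(2)\int_{-2r}^{2r}e(v(t))\le\Phi(t)\le\Psi(\Lambda)\int_{-\Lambda r}^{\Lambda r}e(v(t)).
\end{equation}

Let $\lambda$ be a maximizer at time $t$. Then
\[
\mathcal I(\lambda+1,t)+\mathcal I(\lambda-1,t)-2\mathcal I(\lambda,t)\le2\eta .
\]
The function $\Psi(\cdot+1)+\Psi(\cdot-1)-2\Psi$ is nonnegative, and is positive on $[-1,1]$. Hence the two intervals $I_\pm$ of radius $r$ centered at $\pm(\lambda+4)r$ carry energy at most $C\eta$. We fix $\eta$ so that $C\eta\le\eta_0$. The intervals $I_\pm$ are then free of fronts.

Assume that $\Phi(t)\le\Psi(2)\eta_0$. By \eqref{sandwich}, $[-2r,2r]$ is free of fronts as well. On $I_\pm$, the function $r^2\chi_\lambda''$ is exactly the weight on the left-hand side of Lemma \ref{KO}. It is bounded on $[-r,r]$ and vanishes elsewhere. Applying Lemma \ref{KO} on $I_\pm$ and on $[-2r,2r]$, and using \eqref{Psi}, we obtain
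\[
\int\chi_\lambda''\xi(v)\le C_\delta r^{-\omega-2}+C\delta\int\chi_\lambda|v_t|^2 .
\]
For $\delta$ small, \eqref{local} gives $\partial_t\mathcal I(\lambda,t)\le Cr^{-\omega-2}$.

The function $\Phi$ is continuous, and locally Lipschitz for $t>0$. It is touched from below at time $t$ by $\mathcal I(\lambda,\cdot)-\eta\lambda^2$. Hence $\Phi'\le Cr^{-\omega-2}$ almost everywhere on $\{\Phi\le\Psi(2)\eta_0\}$. If the initial energy on $[-\Lambda r,\Lambda r]$ is at most $\eta_1=\Psi(2)\eta_0/(2\Psi(\Lambda))$, then $\Phi\le\Psi(2)\eta_0$ up to a time $C^{-1}r^{\omega+2}$, and $0\notin\D(v(t))$ up to that time. It remains to replace $r$ by $r/\Lambda$. \qed

\section{Chains of fronts and their motion}\label{sec:motion}

In this section we assume $(\mathrm B)$ and $(\mathrm H_0)$. We set
\[
L=\eps^{-1},\qquad T=L^{\omega+2},\qquad v(x,t)=\vm(x/L,t/T),
\]
so that $v$, which depends on $\eps$, solves $(\mathrm{PGL})_1$. Let $\nu_\eps$ be the image of $|v_t|^2dx\,dt$ under $(x,t)\mapsto(x/L,t/T)$. Its mass is at most $M_0$. Passing to a subsequence, we may assume that $\nu_\eps\rightharpoonup\nu$ on $\R\times[0,\infty)$, that $e_\eps(v^0_\eps)\,dx\rightharpoonup\mathfrak e_0$, and that $v^0_\eps$ converges in $L^1_{\rm loc}$ to a step function with values in $\Sigma$. Since $\int_0^\infty L^2\|v_t(sT)\|_{L^2}^2ds\le M_0L^{-\omega}$, we may also assume that, for almost every $s$,
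\[
L\|v_t(sT)\|_{L^2}\to0\qquad\text{and}\qquad\nu(\R\times\{s\})=0 .
\]
Such times are called \emph{good}. The further extractions below are countable in number and are combined by a diagonal argument.

\subsection{The singular times}

Fix $S>0$. The measure $\mathfrak e_0$ being finite, Proposition \ref{clearing} provides $R_0\ge1$ such that, for every $R$ and for $\eps$ small,
\begin{equation}\label{confine}
\D(v(t))\cap[-RL,RL]\subset[-R_0L,R_0L]\qquad\text{for }0\le t\le ST .
\end{equation}
For $R\ge4R_0$ and $s_1\le s_2\le S$, it then follows from \eqref{middle} that
\begin{equation}\label{far}
\frac1{(RL)^2}\int_{s_1T}^{s_2T}\!\!\int_{RL\le|x|\le2RL}e(v)\le CSR^{-\omega-2}+C\nu_\eps\big(\{\tfrac R2\le|x|\le3R\}\times[s_1,s_2]\big).
\end{equation}
Let $0\le\vartheta\le1$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Set
\[
\vartheta_R(x)=\vartheta\Big(\frac x{RL}\Big),\qquad E_R^\eps(s)=\int\vartheta_R\,e(v(sT)),\qquad E(s)=\mathfrak e_0(\R)-\nu(\R\times[0,s]).
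\]
Let $\mathcal T$ be the union of $\{0\}$ and of the support of the measure $-dE$.

\begin{lemma}\label{times}
The function $E$ takes its values in $\mathcal M$. The set $\mathcal T$ is at most countable, and it is finite if $\mathcal M$ is finite.
\end{lemma}

\begin{proof}
Let $s$ be a good time. By \eqref{local} and \eqref{far},
\begin{equation}\label{Elimit}
\lim_{R\to\infty}\limsup_{\eps\to0}|E^\eps_R(s)-E(s)|=0 .
\end{equation}
Lemma \ref{quant}, with $L_n=2RL$, shows that $\dist(E^\eps_R(s),\mathcal M)\to0$. Since $\mathcal M$ is closed, $E(s)\in\mathcal M$. This extends to all $s$ by right continuity. Each level set of $E$ is an interval whose interior misses $\mathcal T$, so that it contains at most two points of $\mathcal T$. Finally, $\mathcal M$ is at most countable by $(\mathrm B)$.
\end{proof}

In the rest of this section, $J$ is a component of $[0,\infty)\setminus\mathcal T$, $I\subset J$ is a compact interval with nonempty interior, and $S>\max I$. We write $TI=\{Ts:s\in I\}$. Since $\nu(\R\times J)=0$, we have for every $R$
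\begin{equation}\label{nodiss}
\int_{TI}\int_{|x|\le RL}|v_t|^2\to0 .
\end{equation}

\subsection{Persistence of the chain}

\begin{lemma}\label{persist}
Along a subsequence, there are a chain and continuous functions $x_j(t)\in\D(v(t))$, with $|x_j|\le R_0L$, such that, uniformly for $t\in TI$,
\[
x_{j+1}(t)-x_j(t)\to+\infty,\qquad v(x_j(t)+\cdot,t)\to\zeta_j\ \text{ in }C^1_{\rm loc}.
\]
Moreover \eqref{superp} holds with $a^\eps_j(s)=x_j(sT)/L$.
\end{lemma}

\begin{proof}
Let $x_\eps=O(L)$ and $t_\eps\in TI$. By parabolic regularity and \eqref{nodiss}, used on a slightly larger interval, a subsequence of $v(x_\eps+\cdot,t_\eps)$ converges in $C^1_{\rm loc}$ to a well or to a front of energy at most $M_0$. We use this compactness repeatedly.

There are at most countably many fronts. By Sard's theorem we may therefore choose $\mu\in(0,\mu_0)$ such that all of them are transverse to the spheres $\partial B(\sigma,\mu)$. Call $x$ a \emph{crossing} of $u$ if $\dist(u(x),\Sigma)=\mu$. A front has finitely many crossings. Hence the set
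\[
\mathcal Z=\{(\zeta(x),\zeta'(x)):\ \zeta\text{ a front},\ m(\zeta)\le M_0,\ x\text{ a crossing of }\zeta\}
\]
is at most countable. It is also compact, because a locally uniform limit of translates of such fronts, taken at crossings, is again such a front.

By compactness, at every crossing of $v(t)$ in $[-RL,RL]$ the point $(v,v_x)$ is at distance $o(1)$ from $\mathcal Z$. These crossings are thus uniformly transverse, and uniformly separated from one another. They lie at bounded distance from $\D(v(t))$. Their number is therefore bounded, and by \eqref{confine} they stay away from $\pm RL$. By the implicit function theorem, they form finitely many disjoint continuous curves, defined on all of $TI$. We may assume that the number of curves does not depend on $\eps$.

Along one curve, $(v,v_x)$ describes a connected compact set. A subsequence of these sets converges, in the Hausdorff distance, to a connected subset of $\mathcal Z$, that is, to a single point. The translates of $v$ along this curve therefore converge, uniformly in $t$, to the front issued from that point.

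The front obtained from the first curve accounts for as many consecutive curves as it has crossings. The distance to the next curve, if there is one, tends to infinity uniformly. We repeat the argument starting from that curve. Between two groups of curves, $v$ stays in one ball $B(\sigma,\mu)$, so that the fronts form a chain. Far from the curves, any limit of translates stays in $\overline B(\sigma,\mu)$ and is thus equal to $\sigma$. This proves \eqref{superp}. Finally, $x_j(t)\in\D(v(t))$ by our normalization of the fronts.
\end{proof}

Exhausting $J$ by compact intervals, we obtain a single chain on $J$.

\begin{lemma}\label{holder}
We have $E=\sum m_j$ on $J$ and, for every $R$,
\begin{equation}\label{conc}
\lim_{K\to\infty}\limsup_{\eps\to0}\ \sup_{t\in TI}\int_{\{|x|\le RL,\ \min_j|x-x_j(t)|\ge K\}}e(v(t))=0 .
\end{equation}
Moreover, for $\eps$ small and $t,t'\in TI$,
\begin{equation}\label{hold}
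|x_j(t')-x_j(t)|\le C\big(1+|t'-t|^{\frac1{\omega+2}}\big).
\end{equation}
\end{lemma}

\begin{proof}
At a good time $s_*\in I$, Lemma \ref{persist} and \eqref{neck} give $E^\eps_R(s_*)\to\sum m_j$ for all large $R$. Hence $E=\sum m_j$ by \eqref{Elimit}. Next, \eqref{local}, \eqref{far} and \eqref{nodiss} yield
\[
\limsup_{\eps\to0}\sup_IE^\eps_R\le\sum m_j+CSR^{-\omega-2}.
\]
The left-hand side bounds the energy on any smaller window, and $R$ is arbitrarily large. The neighborhoods of the points $x_j(t)$ already carry the energy $\sum m_j$ in the limit, so that \eqref{conc} follows.

By \eqref{conc}, if $r=O(L)$ exceeds a fixed constant, Proposition \ref{clearing} applies at time $t$ to every $x_0$ at distance $2r$ from $\{x_j(t)\}_j$. The continuous curves $x_j$ cannot reach such a point before the time $t+\rho_0r^{\omega+2}$. Until then they move by at most $4\ell r$, which proves \eqref{hold}.
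\end{proof}

By \eqref{hold} and the Arzel\`a--Ascoli argument, a subsequence of $a_j^\eps$ converges locally uniformly on $J$ to a continuous function $a_j$. We set
\begin{equation}\label{dB}
d_j=a_{j+1}-a_j,\qquad A_j=\sum_{i>j}m_ia_i\quad(0\le j\le\ell).
\end{equation}

\subsection{The force across an open gap}

Fix $K$ large. The points $\zeta_j(K)$ and $\zeta_{j+1}(-K)$ are regular, with limits $c^+(\zeta_j)$ and $c^-(\zeta_{j+1})$. For any $\delta$, Proposition \ref{force} thus applies to $v(t)$ on $[x_j(t)+K,x_{j+1}(t)-K]$, with $\Gamma=\Gamma_j$, for $\eps$ small and all $t\in TI$.

\begin{lemma}\label{law}
The function $A_0$ is constant on $J$. For $1\le j<\ell$, the function $A_j$ is $C^1$ on the open set $\{d_j>0\}$, and $\dot A_j=\Gamma_jd_j^{-\omega-1}$ there.
\end{lemma}

\begin{proof}
Let $I=[s_1,s_2]\subset\{d_j>0\}$ be so short that some nontrivial compact interval is contained in $(a_j(s),a_{j+1}(s))$ for all $s\in I$. Let $\Psi$ be smooth and convex, equal to zero to the left of that interval and of slope one to its right. We use \eqref{local} with $\chi=\Psi(x/L)\vartheta_R$ and integrate over $TI$.

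By \eqref{conc}, the left-hand side tends to $A_j(s_2)-A_j(s_1)$. The dissipation term tends to zero by \eqref{nodiss}. On $RL\le|x|\le2RL$ we have $|\chi''|\le CR(RL)^{-2}$, so that this region contributes $O(R^{-\omega-1})+o(1)$ by \eqref{far}. By \eqref{forceest} and \eqref{nodiss}, the remaining term is
\[
\frac1{L^2}\int_{TI}\int\Psi''\Big(\frac xL\Big)\xi(v)=\int_{s_1}^{s_2}\frac{\Gamma_j}{d_j^{\omega+1}}\,ds+O(\delta)+o(1).
\]
We let $\eps\to0$, and then $\delta\to0$ and $R\to\infty$. For $A_0$, take $\Psi(x)=x$.
\end{proof}

\subsection{Separation of the fronts}

Lemma \ref{law} gives no information on a gap which stays of size $o(L)$. We exclude this possibility by computing the force at the scale of the gap itself.

\begin{lemma}\label{dense}
If $\Gamma_j\ne0$, the set $\{d_j>0\}$ is dense in $J$.
\end{lemma}

\begin{proof}
Assume that $d_j=0$ on $I=[s_1,s_2]$, with $s_1<s_2$. Define $t_0=s_1T$ and, as long as $t_i\in TI$,
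\[
r_i=x_{j+1}(t_i)-x_j(t_i),\qquad y_i=\tfrac12\big(x_j(t_i)+x_{j+1}(t_i)\big),\qquad t_{i+1}=t_i+\rho r_i^{\omega+2}.
\]
Let $t_n$ be the last of these times in $TI$. We have $\min r_i\to\infty$ and $\max r_i=o(L)$, so that, for $\eps$ small,
\begin{equation}\label{total}
\rho\sum_{i<n}r_i^{\omega+2}\ge\tfrac12(s_2-s_1)L^{\omega+2}.
\end{equation}
By \eqref{hold}, we may fix $\rho>0$ so small that every front moves by at most $r_i/100$ on $[t_i,t_{i+1}]$.

Let $\Psi$ be smooth and convex, with $\Psi(x)=x_+$ for $|x|\ge\frac18$. Fix $R=4R_0$ and set
\[
\mathcal I_i(t)=\int r_i\Psi\Big(\frac{x-y_i}{r_i}\Big)\vartheta_R\,e(v(t))=O(L).
\]
We apply \eqref{local} on $[t_i,t_{i+1}]$, and \eqref{forceest} with $\delta$ small compared with $|\Gamma_j|$. The flux in the gap, multiplied by $\operatorname{sign}\Gamma_j$, is at least $C^{-1}r_i^{-\omega-1}-Cr_i\int_{|x|\le RL}|v_t|^2$. In view of \eqref{nodiss}, we obtain
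\[
(\operatorname{sign}\Gamma_j)\big(\mathcal I_i(t_{i+1})-\mathcal I_i(t_i)\big)\ge\big(C^{-1}\rho-o(1)\big)r_i-\mathcal R_i .
\]
Here $\mathcal R_i\ge0$ bounds the dissipation term and the flux on $RL\le x\le2RL$. By \eqref{far}, $\sum_{i<n}\mathcal R_i\le CL$.

The weights in $\mathcal I_{i+1}$ and $\mathcal I_i$ coincide for $x\le y_i-r_i/4$. Their difference is $-(y_{i+1}-y_i)\vartheta_R$ for $x\ge y_i+r_i/4$, and is $O(r_i)$ in between. Setting $\bar m=\sum_{l>j}m_l$, we deduce from \eqref{conc} that
\[
\mathcal I_{i+1}(t_{i+1})-\mathcal I_i(t_{i+1})=-\bar m(y_{i+1}-y_i)+o(1)\,r_i,
\]
uniformly in $i$. Sum the last two relations, the second being multiplied by $\operatorname{sign}\Gamma_j$. The quantities $\mathcal I_i(t_i)+\bar my_i$ telescope and are $O(L)$, so that $\sum_{i<n}r_i\le CL$. Since $\max r_i=o(L)$, this contradicts \eqref{total}.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{generic} and \ref{large}}\label{sec:proofs}

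\subsection{Proof of Theorem \ref{main}}

The set $\mathcal T$ is given by Lemma \ref{times}, and the convergences in i) by Lemmas \ref{persist} and \ref{holder}. By Lemmas \ref{law} and \ref{dense}, the functions $a_j$ satisfy the assumptions of Lemma \ref{ode} in Appendix B. They therefore solve \eqref{S}.

For ii), let $\rho_0r^{\omega+2}=s'-s$ and $\dist(x_0,\mathfrak D(s))>r$. By i) and Proposition \ref{clearing}, for $\eps$ small, $\vm$ stays in a single ball $B_\sigma$ near $x_0$ during the whole interval $[s,s']$. Hence $x_0\notin\mathfrak D(s')$, and $v^\star(s')=v^\star(s)$ near $x_0$. If $x_0$ is not an atom of $\mathfrak e_0$, choose $r$ such that $\mathfrak e_0([x_0-2r,x_0+2r])<\eta_1$. The same argument applies on $[x_0-r,x_0+r]\times[0,\rho_0r^{\omega+2}]$ and gives the assertions at $s=0$.

The first two assertions of iii) follow from the definition of $\mathcal T$ and from Lemmas \ref{times} and \ref{holder}. Suppose finally that there are infinitely many distinct fronts of energy at most $M_0$. By Lemma \ref{quant}, a sequence of them splits into a chain with $\ell\ge1$. If $\ell=1$, the convergence is uniform on $\R$ by \eqref{pointwise}, contrary to $(\mathrm B)$. If $\ell\ge2$, apply Proposition \ref{force} in the first gap. Since $f=0$ and $\xi=0$ there, and since $\delta$ is arbitrary, $\Gamma_1=0$. Thus $V$ has a neutral pair. \qed

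\subsection{Proof of Theorem \ref{generic}}

We follow the usual transversality scheme, which is carried out in \cite{JR} for nondegenerate wells. Lemma \ref{field} replaces the stable manifold theorem. Write $V_\varphi=e^\varphi V_0$, and take $\mu_0$ so small that the balls $B_\sigma$ miss $\overline\Omega$. The field $b$ and the regular points do not depend on $\varphi$. Every front of $V_\varphi$ meets $\Omega$, since otherwise it would be a front of $V_0$.

\smallskip\noindent{\it Step 1. Parametrizing the fronts.}
Fix two wells $\sigma^\pm$ and two affine hyperplanes $\Pi^\pm$ with rational coefficients. Let $N^\pm$ be the set of points of $\Pi^\pm\cap B(\sigma^\pm,\mu_1)$ where $b$ is transverse to $\Pi^\pm$. The function $c$ is constant along the flow of $b$, so that regularity is invariant under this flow. By Proposition \ref{tails} and a flow box argument, the nonregular points form a closed, nowhere dense subset of $N^\pm$.

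For $\varphi\in\mathcal X$, $l>0$ and $p^-\in N^-$, let $\zeta$ solve $\zeta''=\nabla V_\varphi(\zeta)$ with Cauchy data $(p^-,-b(p^-))$ at $0$. Set $\Theta(\varphi,l,p^-)=(\zeta(l),\zeta'(l))$. On the open set where $\zeta(l)$ is defined and lies in $B_{\sigma^+}\setminus\{\sigma^+\}$, this is a $C^1$ map into the $(2k-1)$-dimensional manifold
\[
\mathcal H=\{(p,p'):\ p\in B_{\sigma^+}\setminus\{\sigma^+\},\ |p'|^2=2V_0(p)\}.
\]
Let $\mathcal N$ be the preimage of $\{(p^+,b(p^+)):p^+\in N^+\}$, which is a $C^1$ submanifold of $\mathcal H$ of codimension $k$. Each point of $\mathcal N$ defines a front of $V_\varphi$. Conversely, each front is obtained in this way for one of our countably many choices, with $p^\pm$ as far along its tails as we wish.

\smallskip\noindent{\it Step 2. At points of $\mathcal N$, $\partial_\varphi\Theta$ is onto the tangent space of $\mathcal H$.}
A linear form on $\R^{2k}$ may be written $(h,h')\mapsto\psi(l)\cdot h'-\psi'(l)\cdot h$ for a unique Jacobi field $\psi$ along $\zeta$. If it vanishes on the range of $\partial_\varphi\Theta$, the variational equation and a density argument give
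\begin{equation}\label{melnikov}
\int_0^l\psi\cdot\nabla\Upsilon(\zeta)\,dx=0\qquad\text{for all }\Upsilon\in C^1_c(\Omega).
\end{equation}
We have $|\zeta'|^2=2V_\varphi(\zeta)>0$. If the two velocities at a double point of $\zeta$ were parallel, they would be equal or opposite. Then $\zeta$ would be periodic or would have a turning point, and both are impossible. Thus $\zeta$ has finitely many double points on $[0,l]$, and some open subset of $\Omega$ meets it along a single embedded arc.

Take $\Upsilon$ supported in that subset and vanishing on the arc, with arbitrary normal derivatives. We find that $\psi=\beta(x)\zeta'$ on the arc. Then \eqref{melnikov} becomes $\int\beta\,(\Upsilon\circ\zeta)'=0$, so that $\beta$ is constant. Hence $\psi\in\R\zeta'$, and the range has dimension at least $2k-1$.

\smallskip\noindent{\it Step 3. Conclusion.}
By Step 2, $\mathcal N$ is a separable $C^1$ Banach manifold, the maps $p^\pm:\mathcal N\to N^\pm$ are submersions, and the projection $\pi:\mathcal N\to\mathcal X$ is Fredholm of index $1+(k-1)-k=0$. By the Sard--Smale theorem \cite{Smale}, the critical values of a $C^1$ Fredholm map of index zero form a meager set. The set where $p^+$ or $p^-$ is nonregular is closed and nowhere dense in $\mathcal N$. Off its critical points $\pi$ is a local diffeomorphism, so that the image of this set is meager too.

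Let $\varphi$ avoid these meager sets for all choices of $\sigma^\pm$ and $\Pi^\pm$. Then the tails of every front of $V_\varphi$ consist eventually of regular points, and the fibers $\pi^{-1}(\varphi)$ are discrete. Fronts converging uniformly to $\zeta$ converge in $C^1$, and so define points of the same fiber which tend to the point defined by $\zeta$. They are eventually translates of $\zeta$, and $(\mathrm B)$ holds. \qed

\subsection{Proof of Theorem \ref{large}}

By Proposition \ref{clearing}, $\D(v(t))\subset\{|x|\le C(1+t)^{1/(\omega+2)}\}$. The total dissipation is finite, so that every limit of translates of $v(t)$, as $t\to\infty$, is a well or a front. The proof of Lemma \ref{persist} therefore applies on $\R\times[t_0,\infty)$ for $t_0$ large: the limit set of $(v,v_x)$ along each curve of crossings is a connected subset of $\mathcal Z$. This provides the chain, the points $x_j(t)$ and the uniform convergence.

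Apply now Section \ref{sec:motion} to $v_\eps(x,t)=v(x/\eps,t/\eps^2)$. Here $\mathcal T=\{0\}$. Along a subsequence of any sequence $L\to\infty$, the functions $L^{-1}x_j(sL^{\omega+2})$ converge to a solution $a$ of \eqref{S} on $(0,\infty)$ such that $|a_j(s)|\le Cs^{1/(\omega+2)}$. If some pair were attractive, Lemma \ref{ode} would give
\[
\frac d{ds}\sum_{\Gamma_j<0}A_j\le F^-(s)\le F^-(1)<0\qquad\text{for }s\ge1,
\]
which is incompatible with sublinear growth.

If all $\Gamma_j$ are positive, \eqref{S} is the gradient flow of the convex function $\omega^{-1}\sum\Gamma_jd_j^{-\omega}$ for the norm $(\sum m_ja_j^2)^{1/2}$. The distance between two solutions is then nonincreasing. Both $a(s)$ and $s^{1/(\omega+2)}a^*$ are solutions, the latter by the Euler--Lagrange equation for $a^*$, and both tend to $0$ as $s\to0$. Hence they coincide. The limit does not depend on the subsequence, and we conclude by taking $s=1$. \qed

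\appendix
\section{The singular boundary value problem}

\begin{lemma}
For $c,c'\in\mathcal C_\sigma$, problem \eqref{bridge} has exactly one solution.
\end{lemma}

\begin{proof}
If $h$ is the difference of two solutions of $U''=\nabla W(U)$, then $h\cdot h''\ge0$, so that $|h|$ is convex. This gives uniqueness.

For $0<\eta<\frac14$, let $U_\eta$ minimize $\int_\eta^{1-\eta}(\frac12|U'|^2+W(U))$ with boundary values $c\eta^{-\alpha}$ and $c'\eta^{-\alpha}$. The proof of Lemma \ref{KO} applies to $W$, with $X(y)=y$, and bounds $U_\eta$ on compact subsets of $(0,1)$. The convex function $|U_\eta-cx^{-\alpha}|$ vanishes at $\eta$ and is bounded at $\frac12$. It is thus at most $Cx$ on $[\eta,\frac12]$. A similar bound holds at the other end, and any limit of $U_\eta$ as $\eta\to0$ solves \eqref{bridge}.
\end{proof}

Assume that $W$ is even and $c\ne0$. If $c'=c$, uniqueness gives $U(1-x)=U(x)$, and if $c'=-c$ it gives $U(1-x)=-U(x)$. Since $U\not\equiv0$, evaluating at $x=\frac12$ yields
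\begin{equation}\label{signs}
\Gamma(c,c)<0<\Gamma(c,-c).
\end{equation}

\begin{proof}[Proof of Proposition \ref{examples}]
a) We use a chart in which $\tilde V=\lambda y^{2\theta}+\sum\lambda_iz_i^2$. Then $\mathcal C_\sigma=\{0,\pm c_0\}$. In view of Proposition \ref{tails} and \eqref{signs}, it remains to show that $\{p:c(p)=0\}$ has empty interior.

Along a tail we have $|w'|\le C(|z|+|y|^\theta)$, and \eqref{chart} gives $z_i''=2\lambda_iz_i+O(|w||z|+|y|^{2\theta})$. Hence $|z|''\ge\kappa^2|z|-C|y|^{2\theta}$ in the sense of distributions, for some $\kappa>0$ and for large $x$. By the maximum principle,
\[
|z(x)|\le Ce^{-\kappa x/2}+C\sup_{[x/2,\infty)}|y|^{2\theta}.
\]
Set $M(x)=e^{-\kappa x/4}+\sup_{x'\ge x}x'^\alpha|w(x')|$. Integrating the bound on $w'$, and using $\alpha\theta=\alpha+1$ and $\theta\ge2$, we obtain $M(x)\le CM(x/2)^2$ for large $x$. If $c(p)=0$, then $M\to0$, and by iteration $M$ decays exponentially. The point $(p,b(p))$ then lies on the strong stable manifold of the equilibrium $(\sigma,0)$, which has dimension $k-1$. Such points $p$ form a Lebesgue null set.

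b) Here $V$ is convex near $\sigma$, $W=\lambda|y|^{2\theta}$, and $\mathcal C_\sigma$ consists of the origin and a sphere. For $p\neq\sigma$, the inequality $|\zeta_p'|\le C|\zeta_p-\sigma|^\theta$ shows that $c(p)\ne0$, so that $p$ is regular.

The cases $\beta=0$ and $\beta=\pi$ follow from \eqref{signs}. Otherwise $U$ is a planar central force motion with angular momentum $\mathcal L\ne0$. Let $r_*=\min|U|$, and set
\[
\varkappa=\frac{2\lambda r_*^{2\theta+2}}{\mathcal L^2},\qquad Q_\varkappa(t)=1-t^{-2}+\varkappa(t^{2\theta}-1).
\]
Then $\Gamma=\lambda r_*^{2\theta}(1-\varkappa)/\varkappa$ and $(|U|')^2=\mathcal L^2r_*^{-2}Q_\varkappa(|U|/r_*)$. The angle swept by $U$ is therefore
\[
2\int_1^\infty\frac{dt}{t^2\sqrt{Q_\varkappa(t)}} .
\]
It decreases strictly from $\pi$ to $0$ as $\varkappa$ runs over $(0,\infty)$, so that it equals $\beta$. For $\varkappa=1$ its value is $2\int_1^\infty t^{-1}(t^{2\theta+2}-1)^{-1/2}dt=\pi/(\theta+1)$. This proves the sign rule. Expressing that the interval has length one, we also obtain the formula
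\[
\Gamma=\lambda^{-\alpha}\,\frac{1-\varkappa}\varkappa\Big(\sqrt{2\varkappa}\int_1^\infty\frac{dt}{\sqrt{Q_\varkappa(t)}}\Big)^{\omega+1}.
\]

c) Each well is either of the type considered in b), or has $E_\sigma=\{0\}$. All tails of fronts thus consist of regular points. A finite family of fronts satisfies the isolation condition, so that it suffices to prove finiteness. For $k=1$, the fronts are the monotone connections between consecutive wells.

For $k=2$ we use the complex structure, as in \cite{ABC}. Write $V=|\Phi'|^2$, where $\Phi$ is a polynomial on $\mathbb C$. The solutions of $u'=\sqrt2e^{i\gamma}\overline{\Phi'(u)}$, $\gamma\in\R$, solve \eqref{stat} and realize all Cauchy data with $\xi=0$. Every front is therefore of this form, and $\Phi(\zeta)$ runs monotonically along a segment joining two points of $\Phi(\Sigma)$. There are finitely many such segments. A front is determined by its oriented segment and by its position above the midpoint, which leaves finitely many choices.
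\end{proof}

\section{A maximum principle for the system \eqref{S}}

We use the notation \eqref{dB}. Notice that $m_ja_j=A_{j-1}-A_j$ and $A_\ell=0$. Hence $d_j=(\Delta A)_j$ for $1\le j<\ell$, where
\[
(\Delta X)_j=\frac{X_j-X_{j-1}}{m_j}+\frac{X_j-X_{j+1}}{m_{j+1}} .
\]
Call an index $j\in\{0,\dots,\ell\}$ \emph{free} at time $s$ if $j\in\{0,\ell\}$ or $d_j(s)>0$. If $(\Delta X)_j\le0$ at all the other indices, then $\max X_j$ is attained at a free index. Indeed, the largest index at which it is attained must be free.

\begin{lemma}\label{ode}
Let $a_1\le\dots\le a_\ell$ be continuous on an open interval $J$. Assume that $A_0$ is constant, that $\dot A_j=\Gamma_jd_j^{-\omega-1}$ on $\{d_j>0\}$, and that this set is dense whenever $\Gamma_j\ne0$. Then $a$ is a solution of \eqref{S} on $J$, with $F_j=\dot A_j$, and the functions
\[
F^+=\max\big(\{0\}\cup\{F_j:\Gamma_j>0\}\big),\qquad F^-=\min\big(\{0\}\cup\{F_j:\Gamma_j<0\}\big)
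\]
are nonincreasing.
\end{lemma}

\begin{proof}
Let $O\subset J$ be the dense open set of times at which $d_j>0$ for all $j$ with $\Gamma_j\neq0$.

\smallskip\noindent{\it Step 1. The functions $a_j$ are locally Lipschitz on $O$.}
On a compact subinterval of $O$ there is a constant $K$ such that $|\dot A_j|\le K$ whenever $j$ is free. Fix $s'$ in that interval and set $X(s)=A(s)-A(s')$. If $d_j(s)=0$, then $(\Delta X(s))_j=-d_j(s')\le0$. Hence $X^*(s)=\max_jX_j(s)$ is attained at a free index. The continuous function $X^*$ is thus touched from below, at every point, by a $C^1$ function whose slope lies in $[-K,K]$. By the monotonicity criterion for Dini derivatives, it is $K$-Lipschitz. Therefore $A_j(s)-A_j(s')\le K|s-s'|$, and we may exchange $s$ and $s'$. In particular \eqref{S} holds almost everywhere on $O$.

\smallskip\noindent{\it Step 2. The functions $F^\pm$ are nonincreasing on each component of $O$.}
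At almost every time we have $\dot d=\Delta F$, and $\dot d_j=0$ whenever $d_j=0$. The extreme values of $F_0,\dots,F_\ell$ are then attained at free indices, so that they are $F^+$ and $F^-$. If $\Gamma_j>0$ and $F_j=F^+$, then $\dot d_j\ge0$. If $\Gamma_j<0$ and $F_j=F^-$, then $\dot d_j\le0$. In both cases $\dot F_j\le0$, and the claim follows.

\smallskip\noindent{\it Step 3. We have $O=J$.}
By Step 2, the repulsive gaps are positive at the right endpoint of a component of $O$, and the attractive gaps are positive at its left endpoint, provided these endpoints lie in $J$. Assume that $O\ne J$. By density, some component has its right endpoint $s_0$ in $J$. The repulsive gaps remain positive on an interval $[s_0,s_1]$, with $s_1>s_0$ and $s_1\in O$. The component containing $s_1$ has its left endpoint $s_2$ in $[s_0,s_1)$. At $s_2$, both the repulsive and the attractive gaps are positive. Hence $s_2\in O$, which is a contradiction.
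\end{proof}

\end{document}
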